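\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
{\Large\textbf{Loopy Remnants Cool Logarithmically}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}. A covariant effective model of loop quantum gravity predicts that black holes evaporate toward a Planckian remnant. This was derived by treating the horizon as a black body, for which the mass in excess of the remnant decays with time as $1/\tau$. We remove that assumption and obtain the late-time Hawking luminosity of scalar, fermion, and vector fields, summed over all multipoles and with its exact leading coefficient. The black-body scaling survives only for the $s$ wave of a minimally coupled scalar. The other modes tunnel through a lengthening throat and emerge, exponentially weakened, with a Boltzmann spectrum at twice the Hawking temperature. Without such a scalar, the excess mass decays as $1/\ln^2\tau$, and this scaling persists when quanta are emitted one at a time. A remnant as old as the universe would still have a temperature of order $10^{17}$\,GeV.

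\vspace{18pt}

If evaporation stops at the Planck scale, primordial black holes leave relics that could contribute to dark matter~\cite{MacGibbon,RV}. Loop quantum gravity offers a reason for it to stop, since areas cannot be arbitrarily small. Alonso-Bardaji has realized this idea in a covariant model of nonsingular collapse~\cite{Formation,Loopy}. Its black holes cool down as their horizons approach the area gap, and they need an infinite time to reach a remnant of $20.94\,\mu$g. Because the limit is never attained, the objects present today are determined by the rate of approach. That rate has so far been taken from the Stefan-Boltzmann law, which ignores the scattering of the radiation on its way out.

Gray-body factors are available for other holonomy-corrected black holes, including the bouncing geometry of Ref.~\cite{ABV}, through low-frequency, WKB, and numerical methods~\cite{ABS,Menezes,Belfaqih,Lutfuoglu}. Conclusions about remnants can depend on the spin of the emitted field~\cite{WangZhang} and on the evaporation law adopted~\cite{Bobula}. None of these works treats the geometry of Refs.~\cite{Formation,Loopy}. In the following, we compute its Hawking flux near the remnant, with estimates that cover every frequency and multipole. We then derive the cooling law, first quasi-statically and later for discrete emission. We use Planck units.

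The vacuum line element of the model is
\begin{equation}\label{metric}
ds^2=-\frac{r-r_g}{r-r_0}\,dt^2+\Big(1-\frac{r_g}{r}\Big)^{-1}\Big(1-\frac{r_0}{r}\Big)^{-2}dr^2+r^2d\Omega^2 ,
\end{equation}
with $0<r_0<r_g$. As in Ref.~\cite{Loopy}, the area gap fixes $r_0^2=\sqrt3\,\gamma$, where $\gamma$ is the Barbero-Immirzi parameter. The polymerization parameter $\lambda:=\sqrt{r_0/(r_g-r_0)}$ then labels the solutions, and the remnant corresponds to $\lambda\to\infty$. With $a:=(1+\lambda^2)^{-1/2}$, the surface gravity, temperature, and ADM mass are
\begin{equation}\label{thermo}
\kappa=2\pi T=\frac{a}{2r_g},\qquad M=\frac32r_0+\delta,\qquad \delta:=\frac{r_g-r_0}{2}=\frac{r_0}{2\lambda^2}.
\end{equation}
Note that $g_{tt}=-1+2\delta/(r-r_0)$, so distant circular orbits obey Kepler's law with the excess mass $\delta$ in place of $M$.

For $r_g=r_0$ we have $g_{tt}=-1$, and $r=r_0$ lies at infinite proper distance. The exterior of the remnant thus ends in an infinite cylindrical throat with no horizon, like the horned particles of dilaton gravity~\cite{Banks}. Extremal dilatonic black holes are known to be shielded by potential barriers~\cite{HW}, and a similar mechanism operates here. To display it, let
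\begin{equation*}
y:=\sqrt{1-\frac{r_g}{r}},\qquad h:=1-\frac{r_0}{r}=a^2(1+\lambda^2y^2),\qquad \theta:=\arctan(\lambda y).
\end{equation*}
The exterior metric becomes $r^2[W^2(-dt^2+dx^2)+d\Omega^2]$, where
\begin{equation}\label{Wx}
W=\frac{y}{r\sqrt h}=\frac{\sin\theta}{a\lambda r},\qquad dx=\frac{dr}{y^2\sqrt h}=\frac{d\theta}{\kappa(1-y^2)^2\sin\theta}.
\end{equation}
The distance to the horizon, measured in units of the local radius, is
\begin{equation}\label{rho}
\rho:=\int_{-\infty}^xW\,dx=\int_0^y\frac{2\,dy}{(1-y^2)h}=2\lambda\theta+2\artanh y .
\end{equation}
For large $\lambda$, the horizon therefore sits at the bottom of a throat of length close to $\pi\lambda r_0$.

Let us consider finitely many free massless test fields: scalars with $(\Box-\xi R)\phi=0$, Weyl fermions, and Maxwell fields. A mode of total angular momentum $j$ obeys $-\psi''+V\psi=\omega^2\psi$, with primes denoting $d/dx$. The standard potentials~\cite{Arbey} are $V=(j+\frac12)^2W^2+(j+\frac12)W'$ for fermions and $V=qW^2$ for bosons. Maxwell fields have $q=j(j+1)$ with $j\geq1$. For scalars, $V=j(j+1)W^2+r''/r+\xi r^2W^2R$, which gives
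\begin{equation}\label{q}
q=j(j+1)+h^2(1-y^2)+\tfrac12y^2h(1-h)+\xi(1-h)\big(2+\tfrac52h-\tfrac12y^2-4hy^2\big).
\end{equation}
In the throat, where $h$ is small, each mode behaves as a particle of mass $\mu/r_0$, with
\begin{equation}\label{mu}
\mu=\sqrt{j(j+1)+2\xi}\ \ \text{(scalar)},\qquad \mu=j+\tfrac12\ \ \text{(Weyl)},\qquad \mu=\sqrt{j(j+1)}\ \ \text{(Maxwell)}.
\end{equation}

If $\xi<0$, the $s$-wave potential of the remnant tends to $2\xi/r_0^2<0$ along the infinite throat. Some compactly supported function then has $\int(\psi'^2+V\psi^2)dx<0$. By continuity this also holds for all large $\lambda$, so the field has an exponentially growing mode. Hence we assume $\xi\geq0$. Since $y^2<h<1$, the last term of Eq.~\eqref{q} is then nonnegative and $q>0$. The only mode with $\mu=0$ is the $s$ wave with $\xi=0$.

Denoting by $\G$ the transmission probability of a mode, the luminosity is~\cite{Hawking,Page}
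\begin{equation}\label{P}
P=\sum_{\text{modes}}\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,\G}{e^{\omega/T}\mp1},
\end{equation}
with the upper sign for bosons. The sum includes the azimuthal number, polarizations, and antiparticles. We write $\simeq$ when the ratio of both sides tends to one as $\lambda\to\infty$. Our main result is the following.

\emph{Every mode with $\mu>0$ has the spectrum}
\begin{equation}\label{spectrum}
\frac{\G}{e^{\omega/T}\mp1}\simeq b\,(\omega r_0)^{2j+1}\,e^{-2\pi\mu\lambda}\,e^{-\omega/2T},
\end{equation}
\emph{uniformly for bounded $\omega/T$, where}
\begin{equation}\label{b}
b=\frac{2\,(e/2)^{4j+2}}{[(2j)!!]^2}\ \ \text{(fermions)},\qquad b=\frac{4\mu}{[(2j+1)!!\,\alpha]^2}\ \ \text{(bosons)},
\end{equation}
\emph{and $\alpha>0$ is the pure number defined in Eq.~\eqref{alpha} below. Suppose that no scalar is minimally coupled. Let $\mu$ be the smallest value in Eq.~\eqref{mu}, $j$ the lowest angular momentum that attains it, and $g$ the number of such modes. Then}
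\begin{equation}\label{lum}
P\simeq\frac{g\,b\,(2j+2)!}{2\pi}\,r_0^{2j+1}(2T)^{2j+3}\,e^{-2\pi\mu\lambda}.
\end{equation}
\emph{If instead there are $N_0\geq1$ minimally coupled scalars, $P\simeq N_0\,\pi^2AT^4/30$, with $A=4\pi r_g^2$.}

In particular, a single Weyl field has $g=4$ and radiates $P\simeq6\pi^{-2}AT^4e^{4-2\pi\lambda}$.

The proof has three steps: we study the static solution, match it to waves at both ends of the barrier, and bound the remaining frequencies and multipoles. Throughout it we set $r_g=1$ and $\nu:=\omega/\kappa=2\omega/a$. The positive constants $c$ and $C$ may depend on the mode, but not on $\omega$ or on $\lambda\geq\lambda_0$, with $\lambda_0$ large enough. We also put $n:=j+1$ for bosons and $n:=j+\frac12$ for fermions.

First, let $u$ be the solution with $\omega=0$ that tends to one at the horizon, and define $w:=u'/u$ and $\sigma:=w/W=\partial_\rho\ln u$. Both are positive, because $u=e^{\mu\rho}$ for fermions and $V>0$ for bosons. For a fixed mode with $\mu>0$ we claim that:
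\begin{itemize}
\item[(i)] For $\rho\geq1$, we have $c\leq\sigma\leq C$ and $\sigma=\mu+O(y+1/\rho)$. For $\theta\leq\pi/4$, we have $u\leq Ce^{\mu\rho}$.
\item[(ii)] As $r\to\infty$, we have $u/(\A r^n)\to1$ and $\sigma\to n$ uniformly in $\lambda$. For $y$ bounded away from zero, $c\leq u/(\A r^n)\leq C$. The amplitude is
\end{itemize}
\begin{equation}\label{A}
\A=4^ne^{2n\lambda\arctan\lambda}\ \ \text{(fermions)},\qquad \A^2\simeq\frac{\alpha^2\kappa}{2\pi\mu}\,e^{2\pi\mu\lambda}\ \ \text{(bosons)}.
\end{equation}
For fermions this is immediate from Eq.~\eqref{rho}. For bosons, $\varphi:=\sqrt W u$ obeys $\partial_\rho^2\varphi=U\varphi$, with
\begin{equation*}
U=q+\tfrac14\beta^2+\tfrac12\partial_\rho\beta,\qquad \beta:=\partial_\rho\ln W=\frac{a^2(1-y^2)}{2y}-yh .
\end{equation*}
For $y\leq1/2$ we have $a^2\leq(1-y^2)h\leq a^2(1+\lambda^2y^2)$, so Eq.~\eqref{rho} implies
\begin{equation}\label{beta}
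0\leq\frac1\rho-\frac{a^2}{2y}\leq\frac y2,\qquad 0\leq\frac1\rho-\beta\leq2y .
\end{equation}
Using $a^2\leq h$ and $y^2\leq h$, it follows that
\begin{equation*}
U=\mu^2-\frac{a^4}{16y^2}+O(h)=\mu^2-\frac1{4\rho^2}+O(h).
\end{equation*}
The error is integrable no matter how long the throat is, since $\int_0^\rho h\,d\rho=2\artanh y$. Without the error, the regular solution is $\varphi_0=\sqrt{\kappa\rho}\,I_0(\mu\rho)$. The ratio $v:=\varphi/\varphi_0$ satisfies $\partial_\rho(\varphi_0^2\partial_\rho v)=O(h)\varphi_0^2v$, with $v=1$ at the horizon. This is a Volterra equation whose kernel is at most $\rho I_0(\mu\rho)K_0(\mu\rho)\leq C$. Gr\"onwall's inequality gives $v=1+O(y)$, and then $\partial_\rho v=O(y)$ because $\varphi_0$ increases. For small $y$ we conclude that
\begin{equation}\label{throat}
u=\sqrt{\frac{\kappa\rho}{W}}\,I_0(\mu\rho)\,[1+O(y)],\qquad \sigma=\mu\,\frac{I_1(\mu\rho)}{I_0(\mu\rho)}+O(y).
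\end{equation}
As $\rho y\leq C$ for $\theta\leq\pi/4$, this proves (i) in the throat.

At fixed $y>0$, we have $\rho-\pi\lambda\to2\artanh y-2/y$, and the static equation converges to that of the remnant. By Eq.~\eqref{throat}, $\sqrt{2\pi\mu/\kappa}\,e^{-\pi\mu\lambda}u$ and its derivative are locally bounded, and every limit of this function behaves as $e^{-2\mu/y}[1+O(y)]$ for small $y$. Only one solution $u_0$ does so, since two of them would have vanishing Wronskian. It defines $\alpha$:
\begin{equation}\label{alpha}
\begin{gathered}
\tfrac14y^2\partial_y\big[y^2(1-y^2)^2\partial_yu_0\big]=q\big|_{h=y^2}\,u_0,\\
\lim_{y\to0}e^{2\mu/y}u_0=1,\qquad \alpha:=\lim_{y\to1}(1-y^2)^{j+1}u_0 .
\end{gathered}
\end{equation}
Near infinity, $U=(j+\frac12)^2+O(1-y)$, and the error decays exponentially with $\rho$, uniformly for $\lambda_0\leq\lambda\leq\infty$. The usual Volterra estimates~\cite{Olver} give solutions that behave as $r^{j+1}$ and $r^{-j}$, uniformly and continuously in $\lambda$. Being convex and strictly increasing in $x$, $u_0$ is not the bounded one. Thus $\alpha>0$, and (ii) and the rest of (i) follow.

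Second, we switch on the frequency. Since $V=w^2+w'$, the radial equation of any of the fields is equivalent to
\begin{equation}\label{system}
\psi'=w\psi+\omega\chi,\qquad \chi'=-w\chi-\omega\psi .
\end{equation}
Let $N:=|\psi|^2+|\chi|^2$ and $Q:=|\psi'|^2+\omega^2|\psi|^2$. They satisfy
\begin{equation}\label{NQ}
|N'|\leq2wN,\qquad |Q'|\leq|V|\,Q/\omega,\qquad Q(\pm\infty)=\omega^2N(\pm\infty).
\end{equation}
The solution that tends to $e^{-i\omega x}(1,-i)$ at the horizon has $N(+\infty)=4/\G-2$. We follow it across three zones, as in the usual low-frequency matching~\cite{Unruh}, while keeping track of the errors. To obtain uniformity, we take any sequence $\lambda\to\infty$ along which $\nu$ has a finite limit, possibly zero.

In the near zone $\rho\leq\rho_*$, with $\rho_*$ fixed, $y\to0$ uniformly. Equation~\eqref{beta} gives $\omega/W=\nu/\rho+O(\nu y)$, and $\sigma$ converges to $\mu I_1/I_0$ for bosons and equals $\mu$ for fermions. The singular coefficient $\omega/W$ only rotates the pair $(\psi,\chi)$. Up to a constant phase, the solution therefore converges to that of the limiting system, namely
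\begin{equation*}
\psi=\Gamma(1-i\nu)\,I_{-i\nu}(\mu\rho)\qquad\text{or}\qquad \psi=\Gamma(\tfrac12-i\nu)\sqrt{\frac{\mu\rho}2}\,\big[I_{-\frac12-i\nu}(\mu\rho)+I_{\frac12-i\nu}(\mu\rho)\big],
\end{equation*}
for bosons and fermions, respectively. For these solutions, as $\rho\to\infty$, we find $\zeta:=-\chi/\psi\to0$ and
\begin{equation}\label{F}
\Big|\frac u\psi\Big|^2\to F(\nu):=\frac{\sinh\pi\nu}{\pi\nu}\ \ \text{(bosons)},\qquad F(\nu):=\cosh\pi\nu\ \ \text{(fermions)}.
\end{equation}

The middle zone runs from $\rho=\rho_*$ to $r=\eta/\omega$, with $\rho_*$ large and $\eta$ small. There $\varpi:=\omega/W\leq C(\nu/\rho_*+\eta)<c\leq\sigma$, and Eq.~\eqref{system} reads
\begin{equation*}
\partial_\rho\ln(\psi/u)=-\varpi\zeta,\qquad \partial_\rho\zeta=-2\sigma\zeta+\varpi(1+\zeta^2).
\end{equation*}
The disc $|\zeta|\leq1$ is invariant, and in it $\partial_\rho|\zeta|^2\leq-2c|\zeta|^2+2\varpi^2/c$. Moreover,
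\begin{equation*}
\int\varpi^2d\rho=\int\frac{2\omega^2\,dy}{y^2(1-y^2)^3}\leq C\Big(\frac{\nu^2}{\rho_*}+\eta^2\Big),
\end{equation*}
so that $\int|\zeta|^2d\rho\leq C$. By the Cauchy-Schwarz inequality, $\ln(\psi/u)$ changes by only $O(\rho_*^{-1/2}+\eta)$ across the whole zone.

In the far zone, we use $z:=\omega r\geq\eta$. By (ii), $w/\omega\to n/z$ on compact intervals. The limiting system is solved by $\sqrt{\pi z/2}\,(J_{n-1/2},-J_{n+1/2})$ and by the same pair with $Y$ in place of $J$. Because $|\zeta|\leq1$ at $z=\eta$, the coefficient of the first pair is $(2n-1)!!\,\eta^{-n}\psi\,[1+O(\eta)]$, where $\psi$ is evaluated at that point. The coefficient of the second is smaller by a factor $O(\eta^{2n})$. Beyond a large $z$, Eq.~\eqref{NQ} shows that $Q$ changes by a factor $1+O(1/z)$. Taking $\lambda\to\infty$ first, and then $z\to\infty$, $\eta\to0$, and $\rho_*\to\infty$, we obtain
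\begin{equation}\label{gray}
\G\simeq\frac{4\,\omega^{2n}}{[(2n-1)!!\,\A]^2}\,F(\nu).
\end{equation}
Now insert Eq.~\eqref{A} and use
\begin{equation*}
\frac{\sinh\pi\nu}{e^{2\pi\nu}-1}=\frac{\cosh\pi\nu}{e^{2\pi\nu}+1}=\frac12\,e^{-\omega/2T}.
\end{equation*}
This proves Eqs.~\eqref{spectrum} and \eqref{b}. The same hyperbolic factors occur for ordinary near-extremal black holes, multiplied by frequency-dependent gamma functions~\cite{MS}. Here they appear alone, which removes all trace of the statistics and doubles the apparent temperature.

The mode with $\mu=0$ has $u=r$, $\A=n=1$, and $\sigma=yh$. For $y\leq y_0$ we have $\int w\,dx=O(y_0^2)$, so the wave is free up to that error. The interval $y_0\leq y\leq1/2$ has bounded length in $x$, so $\psi/u$ and $u\chi$ change by $O(\omega)$ across it. Letting $\omega\to0$ and then $y_0\to0$, we find $|\psi/u|\to1$ and $|\zeta|\to9/16$ at $y=1/2$. From that point on $\sigma\geq1/8$, and the middle and far zones work as before. Equation~\eqref{gray} thus holds with $F=1$, and $\G\simeq4\omega^2$ agrees with the universal area law~\cite{DGM}.

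Third, we must show that no other frequencies or multipoles contribute. The tool is the following bound, valid whenever $w\geq\omega$ on $[x_1,x_2]$:
\begin{equation}\label{tunnel}
\G\leq4\,u(x_1)^2\exp\bigg[-2\int_{x_1}^{x_2}\sqrt{w^2-\omega^2}\,dx+\frac1\omega\int_{x_2}^\infty|V|\,dx\bigg].
\end{equation}
To prove it, note that the transfer matrix between the asymptotic amplitudes has norm at most $2/\sqrt\G$. Every solution therefore obeys $N(+\infty)\leq4N(-\infty)/\G$. Take the real solution with $(\psi,\chi)=(1,0)$ at $x_1$. Equation~\eqref{NQ} gives $N(-\infty)\leq u(x_1)^2$. Inside the interval, $D:=\psi^2-\chi^2$ satisfies
\begin{equation*}
D'=(w+\omega)(\psi+\chi)^2+(w-\omega)(\psi-\chi)^2\geq2\sqrt{w^2-\omega^2}\,|D| .
\end{equation*}
Finally, $Q(x_2)\geq\omega^2D(x_2)$, and Eq.~\eqref{NQ} carries this lower bound to infinity, which yields Eq.~\eqref{tunnel}.

For a fixed mode, we now show that
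\begin{equation}\label{dom}
\G\leq C\,\omega^{2n}\A^{-2}e^{6\nu}\qquad\text{for all }\omega>0 .
\end{equation}
Suppose $\mu>0$. If $\omega\geq2\mu/3$, then $6\nu\geq8\mu\lambda$, and $\G\leq1$ suffices. Otherwise, put $\epsilon=1/100$. By (i), there are constants $\rho_\epsilon$ and $y_\epsilon$ such that $w\geq(1-\epsilon)\mu\sin\theta$ and $(1-y^2)^{-2}\leq1+\epsilon$ whenever $\rho\geq\rho_\epsilon$ and $y\leq y_\epsilon$. Define $\vartheta<\pi/4$ by $(1-\epsilon)\mu\sin\vartheta=\omega$, and let $k:=\vartheta/\sin\vartheta<1.12$. Choose $x_1$ as the outermost of the two points $\theta=\vartheta$ and $\rho=\rho_\epsilon$. Then
\begin{equation*}
u(x_1)\leq Ce^{2\mu\lambda\vartheta}\leq Ce^{k\nu/(1-\epsilon)}.
\end{equation*}
Since $w-\sqrt{w^2-\omega^2}$ decreases with $w$, Eq.~\eqref{Wx} bounds its integral from $x_1$ to $y=y_\epsilon$ by
\begin{equation*}
\frac{(1+\epsilon)\nu}{\sin\vartheta}\int_\vartheta^{\pi/2}\Bigg(1-\sqrt{1-\frac{\sin^2\vartheta}{\sin^2\theta}}\,\Bigg)d\theta=(1+\epsilon)\,\nu\,\Big(\frac\pi2-k\Big).
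\end{equation*}
Beyond $y_\epsilon$ we have $w\geq c/r$. Choose $x_2$ as the outermost of $y=y_\epsilon$ and $r=c/\omega$. The rest of the integral is then at most $\int\omega^2w^{-1}dx\leq C$. The last term of Eq.~\eqref{tunnel} is bounded as well, and $u(x_2)\geq\A\omega^{-n}/C$ by (ii). Writing $\int w\,dx=\ln[u(x_2)/u(x_1)]$, we reach Eq.~\eqref{dom}, because $4k/(1-\epsilon)+(1+\epsilon)(\pi-2k)<6$. For $\mu=0$ and small $\omega$, the same argument applies with $x_1$ at $y=1/2$. For $\mu=0$ and larger $\omega$, the bound is trivial.

For high multipoles we need an estimate whose constants are independent of $n$:
\begin{equation}\label{high}
\G\leq C\,\omega\,e^{\nu-n\lambda/50}\qquad\text{for }n\geq n_0 .
\end{equation}
Take $n_0\geq4$ so large that $n(n-1)\leq q\leq n^2$ for the bosons. They satisfy $\partial_\rho\sigma=q-\sigma^2-\beta\sigma$, where $-1\leq\beta\leq1/\rho$ by Eq.~\eqref{beta} and because $\beta<0$ for $y\geq1/2$. This derivative is negative at $\sigma=2n$, and it is at least $n$ when $\sigma\leq n/2$ and $\rho\geq1/2$. Hence $\sigma\leq2n$ everywhere and $\sigma\geq n/2$ for $\rho\geq1$. For fermions, $\sigma=n$.

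If $\omega\geq n/100$, then $\nu\geq n\lambda/50$ and Eq.~\eqref{high} follows from $\G\leq1$. Otherwise, choose $x_1$ at $\theta=1/10$ and $x_2$ at $r_2=n/(44\omega)>2$. Between them $w\geq n/(22r)\geq2\omega$, so $2\sqrt{w^2-\omega^2}\geq\frac56nW$. Also $\rho(x_1)\leq\lambda/5+1$, $\rho(x_2)\geq\pi\lambda+\ln r_2-C$, and $|V|\leq Cn^2/r^2$ beyond $x_2$. Equation~\eqref{tunnel} gives
\begin{equation*}
\ln\G\leq n\Big[\tfrac45\lambda-\tfrac56\big(\pi-\tfrac15\big)\lambda-\tfrac56\ln r_2+C\Big]\leq-n\lambda-\ln r_2 ,
\end{equation*}
which implies Eq.~\eqref{high}.

By Eq.~\eqref{high}, the modes with $n\geq n_1\geq n_0$ contribute $O(e^{-n_1\lambda/50})$ to the luminosity. This is negligible once $n_1$ is large enough. Only finitely many modes remain. Since $6<2\pi$, Eq.~\eqref{dom} lets us integrate Eq.~\eqref{gray} over $\nu$ by dominated convergence. Each mode with $\mu>0$ then contributes Eq.~\eqref{lum} with $g=1$, and the smallest $\mu$ and $j$ prevail. A mode with $\mu=0$ contributes $2\pi^3r_g^2T^4/15=\pi^2AT^4/30$. This completes the proof.

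Let us now integrate the quasi-static balance $dM/d\tau=-P$, where $\tau$ is the time of distant observers. The luminosity is bounded away from zero on compact ranges of $\lambda$, so the late stage is reached in finite time. With minimally coupled scalars, we recover the black-body scaling of Ref.~\cite{Loopy} with a corrected coefficient, $\delta\simeq480\pi r_0^4/(N_0\tau)$. Without them, Eq.~\eqref{thermo} gives $d\tau/d\lambda=r_0/(\lambda^3P)$ and $T\simeq1/(4\pi r_0\lambda)$, so that
\begin{equation}\label{time}
\tau\simeq\tau_0\,\lambda^{2j}e^{2\pi\mu\lambda},\qquad \tau_0:=\frac{(2\pi)^{2j+3}\,r_0^3}{\mu\,g\,b\,(2j+2)!}.
\end{equation}
Inverting this relation, we find the cooling law
\begin{equation}\label{law}
\lambda\simeq\frac{\ln\tau}{2\pi\mu},\qquad T\simeq\frac{\mu}{2r_0\ln\tau},\qquad \delta\simeq\frac{2\pi^2\mu^2r_0}{\ln^2\tau}.
\end{equation}
The third law thus holds for the exact Hawking spectrum. In the second case, the approach to the remnant is slower than any power of time. The adiabatic parameter $\kappa^{-2}|d\kappa/d\tau|\simeq r_0/(\pi\mu\tau)$ tends to zero, as the quasi-static treatment requires.

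This treatment has another weak point, which it shares with the black-body one. Since $T/\delta\simeq\lambda/(2\pi r_0^2)$, a typical quantum eventually carries more energy than the black hole has left. A thermal description is expected to fail in that situation~\cite{Preskill}, and individual emissions become important, as they do for charged black holes~\cite{Brown}. Let us therefore replace the balance equation with a Markov process that conserves energy. A black hole of excess mass $\delta$ emits a quantum at the rate $\sum\G\,(e^{\omega/T}\mp1)^{-1}d\omega/2\pi$ of its current geometry, restricted to $\omega<\delta$, and jumps to $\delta-\omega$. We start at any sufficiently large $\lambda$ and assume that no scalar is minimally coupled. Put $d:=2j+2$ and $H_d:=\sum_{i=1}^d1/i$.

\emph{Almost surely, $\delta$ tends to zero and is positive at all finite times. As $\tau\to\infty$, the ratio $X:=\delta\ln^2\tau/(2\pi^2\mu^2r_0)$ converges in distribution, with limiting density}
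\begin{equation}\label{shape}
\frac{1-(1-X)^d}{H_d\,X},\qquad 0<X<1 .
\end{equation}

To see this, note that now $\nu<\delta/\kappa\to0$. By Eqs.~\eqref{spectrum} and \eqref{high}, the total rate is asymptotic to a constant times $\delta^de^{-2\pi\mu\lambda}$. It is bounded, so there are finitely many jumps in any finite time, and none of them lands on $\delta=0$. The same equations show that the density of $\omega/\delta$ converges to $d\,(\omega/\delta)^{d-1}$, in total variation and uniformly on $[\frac12,1]$. The probability that a step of $Z:=-\ln\delta$ exceeds $p$ thus tends to $S(p):=1-(1-e^{-p})^d$, and it always lies between $ce^{-p}$ and $Ce^{-p}$. It follows that $Z\to\infty$ almost surely, and that the amount by which $Z$ overshoots any level has a uniform exponential tail.

Fix $K$ and consider a high level $Z_*$. After crossing $Z_*-K$, the chain needs a number of steps to cross $Z_*$ that is bounded in probability. With probability tending to one as $Z_*\to\infty$, these steps can be coupled to independent steps with tail $S$, whose mean is $H_d$. By the renewal theorem~\cite{Feller}, the overshoot of such a walk over a distant level has the limiting density $S(p)/H_d$. Letting $K\to\infty$ shows that the same holds for our chain.

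Now let $\bar\lambda:=\ln\tau/(2\pi\mu)$ and fix a small $\epsilon>0$. States with $\lambda\leq(1-\epsilon)\bar\lambda$ have mean lifetimes of at most $\tau^{1-\epsilon+o(1)}$, and the chain visits $O(\ln\bar\lambda)$ of them on average. States with $\lambda\geq(1+\epsilon)\bar\lambda$ have mean lifetimes of at least $c\tau^{1+\epsilon}$. Since the limiting overshoot density is bounded, the chain lands between these two ranges with asymptotic probability $O(\epsilon)$. Apart from that event, and with probability tending to one, the black hole at time $\tau$ occupies the first state beyond $\bar\lambda$. Letting $\epsilon\to0$ and changing variables to $X=e^{-p}$ gives Eq.~\eqref{shape}. Discrete emission thus preserves the $1/\ln^2\tau$ scaling and turns its coefficient into a random number. When fermions dominate, the density is $\frac6{11}(3-3X+X^2)$, with mean $9/22$.

To conclude, let us estimate the present state of a light primordial black hole that entered the late stage in the early universe. We take $\gamma=0.2375$, as in Ref.~\cite{Loopy}, and $\tau=8\times10^{60}$, the age of the universe. The 45 Weyl fields of the Standard Model dominate if the Higgs coupling exceeds $\xi=1/2$. In that case $\mu=1$, $g=180$, $b=e^4/8$, and $\tau_0\approx0.056$. Keeping only the leading term in Eq.~\eqref{time}, we find
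\begin{equation}
\lambda\approx22,\qquad T\approx7\times10^{16}\,\mathrm{GeV},\qquad \delta\approx14\,\mathrm{ng},\qquad M\approx20.95\,\mu\mathrm{g}.
\end{equation}
For a conformally coupled Higgs field, $\mu=1/\sqrt3$ and Eq.~\eqref{law} gives $\lambda\approx40$ instead. At these temperatures, particle masses are negligible. By comparison, the black-body law of Ref.~\cite{Loopy} gives $\lambda\approx7\times10^{28}$ and $T\approx0.02$\,eV. The ADM mass is almost the same in both descriptions. However, the mass $\delta$ that attracts slow distant bodies is 55 orders of magnitude larger here, and the black hole stays much farther from the limit $\lambda\to\infty$ at which the model breaks down. A single light scalar with exactly $\xi=0$, such as a Goldstone boson, would restore the fast cooling. The present state of these dark-matter candidates therefore depends on how scalars couple to curvature.

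As a final remark, these results concern free test fields on the effective geometry~\eqref{metric}. They do not include gravitons, whose dynamics the spherical model does not fix. Nor do they include the self-gravity of a quantum while it tunnels, which need not be small when $r_0$ is Planckian. Whether it changes the exponent $2\pi\mu\lambda$ remains open, and settling this requires a theory of backreaction in the throat.

\end{document}
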